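# Sharp moment conditions for the singularity of Cannon–Thurston measures

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G$ be a non-elementary hyperbolic group with word length $|\cdot|$, and let $H<G$. If $H$ is finitely generated, $|\cdot|_H$ denotes a word length on $H$. A probability measure $\mu$ on $G$ is *non-elementary* if its support generates a non-elementary subgroup. Its hitting measure on $\partial G$ is denoted $\nu_\mu$.

In the **fibred case**, $G$ is the fundamental group of a closed hyperbolic 3-manifold fibring over the circle, and $H=\pi_1S$ is the fibre group. The inclusion $H\to G$ extends continuously to the finite-to-one Cannon–Thurston map $F:S^1\to S^2=\partial G$ [CT]. For $\mu$ supported in $H$, the measure $\nu_\mu$ is therefore the push-forward by $F$ of the stationary measure on $S^1$.

### Previous results

The best results I know in the fibred case are the following.

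- Gadre, Maher, Pfaff and Uyanik [GMPU] proved $\nu_\mu\perp\nu_\theta$ for generating measures $\mu$ on $H$ and $\theta$ on $G$ with finite exponential moments. They also treat Lebesgue measure.
- Kim and Zimmer [KZ], as a case of a general commensurability theorem, need only finite first moments for the ambient metric $|\cdot|$. They also show that singularity can fail without a moment condition on $\mu$.
- Hamenstädt [Ha, Theorem 2] proved that $F_*[m]$ is singular to every totally ergodic $G$-invariant measure class, provided $[m]$ is an ergodic $H$-invariant class and $[m]\times[m]$ contains a geodesic current. She applies this to symmetric walks with finite first moment for $|\cdot|_H$.

Here *totally ergodic* means ergodic under every finite-index subgroup. My account of [GMPU] and [KZ] rests on [Ha] and on memory. None of these three papers is used in the proofs.

### New results

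A *geodesic current* is an $H$-invariant Radon measure $\omega$ on $S^1\times S^1\setminus\Delta$. Let $\omega^+$ be the measure class on $S^1$ obtained by projecting to the second factor, and put
$$\mathcal L=\{(x,y):x\ne y,\ F(x)=F(y)\}.$$

**Theorem A.** Let $\chi:G\to\mathbb Z$ be onto, with finitely generated kernel $H$. Let $\nu$ be one of the following:

1. $\nu_\mu$, where $\mu$ is non-elementary on $H$ and $\sum\mu(h)|h|_H^\alpha<\infty$ for **some** $\alpha>0$;
2. $\nu_\mu$, where $\mu$ is non-elementary on $H$ and $\sum\mu(h)|h|<\infty$;
3. in the fibred case, $F_*\omega^+$, where $\omega$ is **any** geodesic current with $\omega(\mathcal L)=0$.

Then $\nu$ is singular to every totally ergodic $G$-invariant measure class on $\partial G$. It is also singular to every $\theta$-stationary probability measure, for any probability $\theta$ on $G$ with $\theta(H)<1$.

Conversely, if $\omega(\mathcal L)>0$, then $F_*\omega^+$ fails to be singular to some totally ergodic class.

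Part 3 removes the product structure and ergodicity from Hamenstädt's theorem. With the converse, it determines exactly which currents satisfy her conclusion. Part 1 replaces the first moment in her corollary by an arbitrarily small moment, without symmetry.

When the second measure comes from a walk with finite first moment, we obtain the optimal conditions on $\mu$. The subgroup need not be normal.

**Theorem B.** Let $H<G$ have infinite index. Let $\theta$ be a probability measure with finite first moment whose support generates $G$. Let $\mu$ be non-elementary on $H$, and assume one of the following:

- **(L)** $H$ is finitely generated and $\liminf_{r\to\infty} r\,\mu\{|h|_H>e^r\}=0$;
- **(R)** $\lim_{r\to\infty}\sqrt r\,\mu\{|h|>r\}=0$.

Then $\nu_\mu\perp\nu_\theta$. In particular, it suffices that
$$\sum\mu(h)\log(1+|h|_H)<\infty\qquad\text{or}\qquad\sum\mu(h)|h|^{1/2}<\infty .$$

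In the fibred case, the visual measure on $S^2$ equals $\nu_\theta$ for a fully supported $\theta$ with finite first moment [LS, BL]. Hence (L) and (R) each imply that $\nu_\mu$ is singular to Lebesgue measure.

**Theorem C (sharpness).** Let $H=\ker\chi$ be as in Theorem A. For every symmetric generating $\theta$ on $G$ with finite second moment, there is a symmetric generating $\mu$ on $H$ with $\nu_\mu=\nu_\theta$ and
$$\mu\{|h|_H>e^r\}=O(1/r),\qquad \mu\{|h|>r\}=O(r^{-1/2}).$$
Thus the moments in Theorem B cannot be lowered to $\log^p(1+|h|_H)$ with $p<1$, or to $|h|^p$ with $p<1/2$.

In the fibred case, (L) and (R) are both strictly weaker than the first-moment hypothesis of [KZ]. For example, (L) permits a tail $\mu(a^n)\asymp 1/(n\log^3n)$ along a cyclic subgroup, which has no positive moment in either metric.

I do not know whether (L) or (R) suffices against *all* totally ergodic classes, and I do not claim that A(1) or A(2) is optimal.

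The idea of measuring the time a ray spends near the fibre comes from [GMPU]. Positive density of this time gives A(2) and A(3). That argument is unavailable with infinite first moment, so we use a renormalisation for A(1) and an occupation estimate for Theorem B.

## 2. Preliminaries

We work in the Cayley graph of $G$ and regard geodesics as sequences of vertices. For $\xi\in\partial G$, let $r_\xi$ be the lexicographically first ray from $e$ to $\xi$. This is a Borel choice.

Fix an integer $\delta\ge1$ for which the following standard facts hold [BH, III.H]. Triangles, possibly with ideal vertices, are $\delta$-thin. Asymptotic rays are eventually $\delta$-close after a shift of parameter. For $x\in G$ and $a,b,c\in G\cup\partial G$, the Gromov product satisfies
$$(a|c)_x\ge\min\{(a|b)_x,(b|c)_x\}-\delta,\tag{1}$$
$$|(a|b)_x-d(x,[a,b])|\le\delta,\qquad \big|(e|a)_x+(x|a)_e-|x|\big|\le\delta .\tag{2}$$
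The last expression vanishes when $a\in G$.

Define
$$U_R(\xi)=\{g\in G:(e|\xi)_g\le R\},\qquad N_R(\xi,T)=\#\{h\in H\cap U_R(\xi):|h|\le T\}.$$
For $g\in U_R(\xi)$, (2) and thinness give
$$d(g,r_\xi(|g|))\le2R+2\delta,\qquad d_{\rm Haus}\big([e,g],r_\xi[0,|g|]\big)\le 2R+3\delta.\tag{3}$$
In particular, $U_R(\xi)$ has at most $C_R$ elements of any given length.

The next lemma is Frink's classical chain inequality. Fix $\varepsilon>0$ with $e^{2\varepsilon\delta}=2$.

**Lemma 1.** For $m\ge1$ and $x,y_0,\dots,y_m\in G$,
$$e^{-\varepsilon(y_0|y_m)_x}\le2\sum_{i=1}^m e^{-\varepsilon(y_{i-1}|y_i)_x}.$$
Consequently, if $H$ is finitely generated, there is $C_0$ such that
$$d(x,H)\le C_0\log(2+|h|_H)\qquad(h\in H,\ x\in[e,h]).\tag{4}$$

*Proof.* Let $s$ be the sum. Choose a link such that the links before it and the links after it each contribute at most $s/2$. This divides the chain into at most three nonempty pieces. By induction, the endpoints $y,y'$ of each piece satisfy $e^{-\varepsilon(y|y')_x}\le s$. At most two applications of (1) give the bound $e^{2\varepsilon\delta}s=2s$.

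For (4), take the chain given by a shortest $H$-word for $h\neq e$. This gives $1\le2|h|_He^{-\varepsilon(d(x,H)-C)}$. ∎

Let $\mu$ be non-elementary and let $w_n=g_1\cdots g_n$ be its random walk. We use the following facts, which need no moment assumption [K, MT]. Almost surely $w_n$ converges to a point $\xi\in\partial G$. The law $\nu_\mu$ of $\xi$ is non-atomic and is the unique stationary probability measure. Almost surely $\liminf|w_n|/n$ is at least a positive constant.

**Lemma 2.**

(a) There is a function $\varphi$ with $\varphi(R)\to0$ as $R\to\infty$ such that
$$P\big((w_a|\xi)_{w_b}>R\big)\le\varphi(R),\qquad P\big((e|\xi)_{w_\sigma}>R\big)\le\varphi(R)$$
for all $a\le b$ and all almost surely finite stopping times $\sigma$.

(b) There are $R,\kappa>0$ such that almost surely, for all large $n$, the set $\{w_1,\dots,w_n\}\cap U_R(\xi)$ has at least $\kappa n$ elements.

*Proof.* (a) Put $\varphi(R)=\sup_{x\in G}\nu_\mu\{\zeta:(x|\zeta)_e>R\}$. By (1), the visual diameters of these sets tend to zero uniformly. Since $\nu_\mu$ is non-atomic and $\partial G$ is compact, $\varphi(R)\to0$. The inequalities follow because $w_\sigma^{-1}\xi$ has law $\nu_\mu$ and is independent of the walk up to time $\sigma$, and likewise at time $b$.

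(b) Extend the increments to an i.i.d. sequence indexed by $\mathbb Z$, with $w_0=e$ and $w_n=w_{n-1}g_n$. The backward limit is independent of $\xi$, so it almost surely differs from $\xi$. Hence $\sup_{m\le0}(w_m|\xi)_e<\infty$. The walk is transient, so for large $R$ the event
$$\Big\{\sup_{m\le0}(w_m|\xi)_e\le R\Big\}\cap\{w_m\ne e\text{ for all }m>0\}$$
has positive probability. By the ergodic theorem, its shifts occur at a set of times $n\geq 1$ whose density is that probability. At these times the $w_n$ are distinct and lie in $U_R(\xi)$. ∎

## 3. Proof of Theorem A

Fix $t$ with $\chi(t)=1$, and let $L$ be an integer Lipschitz constant for $\chi$. Call a Borel set $W\subset\partial G$ *wandering* if it is $H$-invariant and the sets $t^jW$, $j\in\mathbb Z$, are pairwise disjoint. Then $g\,t^jW=t^{j+\chi(g)}W$.

**Lemma 3.** If $W$ is wandering, then $GW$ is null for every totally ergodic invariant class, and for every $\theta$-stationary probability $\eta$ with $\theta(H)<1$.

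*Proof.* The first assertion is the index-two argument of [Ha]. If $GW$ is not null, then $\bigcup_j t^{2j}W$ and $\bigcup_j t^{2j+1}W$ are disjoint non-null sets invariant under $\chi^{-1}(2\mathbb Z)$. This contradicts total ergodicity.

For the second, $f(j)=\eta(t^jW)$ is summable and satisfies $f(j)=\sum_s\theta(s)f(j-\chi(s))$. If $f\ne0$, its set of maximum points is finite, nonempty and invariant under a nonzero translation, which is impossible. ∎

It therefore suffices to show that $\nu$ is carried by $GW$ for some wandering $W$.

### 3.1. Parts 2 and 3

**Lemma 4.** There is a wandering set $W$ such that $GW$ contains every $\xi$ for which $\liminf_T N_R(\xi,T)/T>0$ for some $R$.

*Proof.* For a bounded interval $I\subset\mathbb Z$, let $\rho(\xi,I)$ be the lower density of $\{i:\chi(r_\xi(i))\in I\}$. Put $D(\xi)=\sup_I\rho(\xi,I)$ and $\Lambda=\{D>0\}$. By (3), $\Lambda$ contains all the points in the statement.

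The rays $gr_\xi$ and $r_{g\xi}$ are asymptotic, so
$$\rho\big(g\xi,\ I+\chi(g)+[-L\delta,L\delta]\big)\ge\rho(\xi,I).\tag{5}$$
Hence $D$ is $G$-invariant.

For $\xi\in\Lambda$, call $I$ *heavy* if $\rho(\xi,I)>D(\xi)/2$. Lower density is superadditive on disjoint sets, so any two heavy intervals meet. Thus $u(\xi)=\min\{\max I:I\text{ heavy}\}$ is a well-defined integer. By (5), $u(g\xi)\le u(\xi)+\chi(g)+L\delta$. Therefore
$$\bar u(\xi)=\max_{g\in G}\big(u(g\xi)-\chi(g)\big)$$
is a finite Borel function on $\Lambda$, and it satisfies $\bar u(g\xi)=\bar u(\xi)+\chi(g)$. Take $W=\bar u^{-1}(0)$. ∎

**Part 2.** The law of large numbers gives $|w_n|=O(n)$ almost surely. By Lemma 2(b), $\liminf N_R(\xi,T)/T>0$ almost surely. Apply Lemma 4.

**Part 3.** The current defines a finite measure on $T^1S$ invariant under the geodesic flow $\Phi$. Fix a bounded Borel fundamental domain $\mathcal D$ for $H$ in $T^1\mathbb H^2$, and define $h(v)\in H$ by $v\in h(v)\mathcal D$. Let $v^\pm$ be the endpoints of the geodesic through $v$. The function
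$$Z(v)=\big(F(v^-)\,\big|\,F(v^+)\big)_{h(v)}$$
is $H$-invariant, and is finite almost everywhere because $\omega(\mathcal L)=0$. By Birkhoff's theorem, for almost every $v$ there is $R$ such that $\{n\geq0:Z(\Phi^nv)\le R\}$ has positive density.

The elements $h_n=h(\Phi^nv)$ satisfy $|h_n|=O(n)$, take each value boundedly often, and converge to $F(v^+)$. When $Z(\Phi^nv)\le R$, the element $h_n$ is within $R+2\delta$ of $r_{F(v^+)}\cup r_{F(v^-)}$. For large $n$ it must be that close to the first ray. Hence $\liminf N_{R+3\delta}(F(v^+),T)/T>0$, and Lemma 4 applies.

**Part 3 contains Hamenstädt's theorem.** An atom of a current is the axis of an element of $H$, because a flow line carrying finite positive invariant mass is periodic. Suppose $\omega$ lies in the class $[m]\times[m]$. If $m$ had an atom, its orbit would consist of atoms. We would then obtain two axes sharing exactly one endpoint, which is impossible in a discrete group. So $m$ is non-atomic. Since $F$ is finite-to-one, Fubini's theorem gives $\omega(\mathcal L)=0$. Finally, $\omega^+=[m]$.

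**The converse.** By [CT], $\mathcal L$ consists of the leaves of the two lifted invariant laminations of the monodromy, together with countably many diagonals of complementary polygons. No pair in $\mathcal L$ is an axis, so the diagonals are $\omega$-null. Thus if $\omega(\mathcal L)>0$, then $\omega$ charges one of the laminations.

Pseudo-Anosov laminations are uniquely ergodic [FLP]. After forgetting orientations, the restriction of $\omega$ to this lamination is therefore a positive multiple of its transverse measure. Push this measure class to $S^2$ by sending each leaf to the common image of its endpoints. The resulting class $[\eta]$ is absolutely continuous with respect to $F_*\omega^+$.

The class $[\eta]$ is $G$-invariant. Indeed, $F$ is equivariant for the action of $G$ on $S^1$ induced by conjugation, and this action scales the transverse measure.

Each finite-index subgroup of $H$ corresponds to a finite cover to which a power of the monodromy lifts. The lifted lamination is again uniquely ergodic, so this subgroup acts ergodically on $[\eta]$. Hence $[\eta]$ is totally ergodic.

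### 3.2. Part 1

Write $\nu=\nu_\mu$, and assume without loss of generality that $\alpha\le1$. We prove
$$\gamma\nu\perp\nu\qquad\text{for all }\gamma\notin H.\tag{6}$$
This suffices. By countability, (6) gives a Borel set $A$ with $\nu(A)=1$ and $\nu(\gamma A)=0$ for all $\gamma\notin H$. Then $W=HA\setminus\bigcup_{\gamma\notin H}\gamma A$ is wandering and has full measure.

Suppose (6) fails for $\gamma$. Replacing $\gamma$ by its inverse if necessary, assume $j=\chi(\gamma)>0$. We show that multiplying the number of steps by a fixed factor then gains an arbitrarily large amount of height $\chi$. This will contradict (4).

**Step 1: approximation from higher levels.** Let $\mathcal C_i$ be the closed convex hull, in total variation norm, of $\{g\nu:\chi(g)=i\}$. Then $g\mathcal C_i=\mathcal C_{i+\chi(g)}$. We claim that $\nu\in\mathcal C_{mj}$ for all $m\ge1$. The argument is the one behind strong approximate transitivity of boundaries [J].

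Let $f\nu$ be a probability measure. The martingale $\int f\,d(w_n\nu)$ converges to $f(\xi)$ almost surely and in $L^1$. Weighting $P$ by this martingale and pushing forward by $\xi$ gives
$$\sum_h\mu^{*n}(h)\Big(\int f\,d(h\nu)\Big)h\nu\longrightarrow f\nu$$
in norm. Thus $f\nu\in\mathcal C_0$. By translation, every probability measure absolutely continuous with respect to $\gamma\nu$ lies in $\mathcal C_j$.

Choose $A$ with $\nu(A)>0$ and $\nu|_A\ll\gamma\nu$. Martingale convergence for $1_A$ gives elements $h\in\bigcup_n\operatorname{supp}\mu^{*n}$ with $h\nu(A)$ arbitrarily close to 1. By stationarity $h\nu\ll\nu$, so the normalised restriction of $h\nu$ to $A$ lies in $\mathcal C_j$. Hence
$$\operatorname{dist}(\nu,\mathcal C_j)=\operatorname{dist}(h\nu,\mathcal C_j)$$
is arbitrarily small, and $\nu\in\mathcal C_j$. Translating gives $\mathcal C_i\subset\mathcal C_{i+j}$ for all $i$, which proves the claim.

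**Step 2: gaining height.** Put
$$E(k,T)=\{\zeta\in\partial G:\chi(r_\zeta(i))\ge k\text{ for some }i\le T\}.$$
We claim that for every $J$ there is $k_0$ such that
$$\nu(E(k+J,2T))\ge\nu(E(k,T))-0.01\qquad(k\ge k_0,\ T\ge0).\tag{7}$$

By Step 1, there is a finitely supported probability $\beta$ on $\{\chi\ge J+L\delta\}$ with $\|\nu-\beta*\nu\|<0.01$. Choose $k_0$ with $k_0>L(|g|+\delta)$ for all $g\in\operatorname{supp}\beta$.

Let $g\in\operatorname{supp}\beta$, and let $i\le T$ witness $\zeta\in E(k,T)$. Then $i\ge k/L>|g|+\delta$, so $gr_\zeta(i)$ is more than $\delta$ from $[e,g]$. By thinness it is within $\delta$ of some $r_{g\zeta}(i')$, and $i'\le i+|g|+\delta\le2T$. Thus $gE(k,T)\subset E(k+J,2T)$. Averaging over $\beta$ proves (7).

We also have
$$\nu(E(k,\infty))\ge0.99\qquad\text{for every }k.\tag{8}$$
Indeed, by Lemma 2(b), for $\nu$-almost every $\zeta$ the ray $r_\zeta$ has arbitrarily distant points with $\chi\ge-L(R+\delta)$. So $r_{g\zeta}$ reaches height $\chi(g)-L(R+2\delta)$. Taking $\beta$ on a sufficiently high level gives (8).

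**Step 3: independent blocks.** Fix a geodesic $[e,g]$ for each $g$, and let $\operatorname{ht}(g)$ be the maximum of $\chi$ on it. Fix $K$ so large that $K$ independent trials with success probability $1/5$ produce at least three successes with probability at least $0.99$.

There is a constant $c$ such that, for every $n\geq1$, the following hold together with probability at least $0.99$. Here $b_i=w_{(i-1)n}^{-1}w_{in}$ for $1\le i\le K$.
$$\Big|\operatorname{ht}(w_n)-\max_{i\le|w_n|}\chi(r_\xi(i))\Big|\le c,\tag{9}$$
$$|w_{Kn}|\ge\sum_i|b_i|-c,\tag{10}$$
$$\operatorname{ht}(w_{Kn})\ge\max_i\operatorname{ht}(b_i)-c.\tag{11}$$

To see this, choose $R$ with $K\varphi(R)\le0.01$, and work on the event that $(w_{(i-1)n}|\xi)_{w_{in}}\le R$ for all $i\le K$. The case $i=1$ and (3) give (9).

For $y$ far along $r_\xi$, (1) gives $(w_{(i-1)n}|y)_{w_{in}}\le R+\delta$. Equivalently,
$$d(w_{(i-1)n},y)-d(w_{in},y)\ge|b_i|-2(R+\delta).$$
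Summing gives (10), with error $2K(R+\delta)$.

It follows that each point $x$ of the concatenated path $\bigcup_i w_{(i-1)n}[e,b_i]$ satisfies $(e|w_{Kn})_x\le K(R+\delta)$. So $x$ is uniformly close to $[e,w_{Kn}]$. Since $\chi(w_{(i-1)n})=0$, this gives (11).

**Step 4: renormalisation.** Say that $(k,n)$ is *attained* if $P(\operatorname{ht}(w_n)\ge k)\ge1/2$. By (8), (9) and $|w_n|\to\infty$, for each $k$ some pair $(k,n)$ is attained. We claim that for every $J>0$ and all sufficiently large $k$,
$$(k,n)\text{ attained}\ \Longrightarrow\ (k+J,K^2n)\text{ attained}.\tag{12}$$

Let $T$ be the least integer with $P(|w_n|\le T)\ge3/4$. Then $P(|w_n|\ge T)\ge1/4$. By (9),
$$\nu(E(k-c,T))\ge\tfrac12-\tfrac14-0.01=0.24.$$
In particular $T\ge(k-c)/L\ge c$ for large $k$. Applying (7) with $J+3c$ gives
$$\nu(E(k+J+2c,2T))\ge0.23.$$

With probability at least $0.98$, (10) holds and at least three blocks have length at least $T$. In that event $|w_{Kn}|\ge3T-c\ge2T$. Using (9) with $Kn$ in place of $n$, we get
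$$P\big(\operatorname{ht}(w_{Kn})\ge k+J+c\big)\ge0.23-0.02-0.01=\tfrac15.$$
Now apply (11) to $K$ blocks of length $Kn$. It gives $P(\operatorname{ht}(w_{K^2n})\ge k+J)\ge0.98$, which proves (12).

**Step 5: contradiction.** Subadditivity gives $\mathbb E|w_n|_H^\alpha\le Cn$, so $P(|w_n|_H>n^{2/\alpha})\to0$. By (4), $\operatorname{ht}(h)\le LC_0\log(2+|h|_H)$. Hence there is $C_1$ such that every attained pair with $n$ large satisfies $k\le C_1\log n$.

Neither $C_1$ nor $K$ depends on $J$, so we may choose $J>2C_1\log K$. By (12), there are $k,n$ such that $(k+iJ,K^{2i}n)$ is attained for all $i\geq0$. For large $i$ this violates the preceding bound. This proves (6) and completes Theorem A. ∎

## 4. Proof of Theorem B

Let $z_n=s_1\cdots s_n$ be the $\theta$-walk, with limit $\zeta$. For an almost surely finite stopping time $\sigma\ge1$, put
$$B(\sigma)=\sup_{y\in H\backslash G}\mathbb E\,\#\{0\le n<\sigma:Hz_n=y\}.$$

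The limit ray can pass close to $H$ at places where the walk does not. The next lemma nevertheless bounds the visits of the ray by those of the walk, using only a first moment.

**Lemma 5 (occupation estimate).** For each $R$ there is $C$, independent of $\sigma$, such that
$$\mathbb E\,N_R\big(\zeta,(z_\sigma|\zeta)_e\big)\le C\,B(\sigma).$$

*Proof.* Define random weights on $G$ by
$$a_n(g)=\mathbf 1\big[g\in U_{R+\delta}(z_n^{-1}\zeta)\big]\,e^{-\varepsilon(e|s_{n+1})_g}.$$
The function $a_n$ depends only on $s_{n+1},s_{n+2},\dots$, and its law does not depend on $n$. We have $(e|s)_g\ge\max\{0,|g|-|s|\}$, and each set $U_{R+\delta}(\cdot)$ has boundedly many elements of each length. Therefore
$$\sum_g\mathbb E\,a_0(g)\le C(1+\mathbb E|s_1|)<\infty.\tag{13}$$

Let $h$ be counted by $N_R(\zeta,(z_\sigma|\zeta)_e)$. By (2), $(h|\zeta)_e\ge|h|-R-\delta$. Since $(z_\sigma|\zeta)_e\ge|h|$, (1) gives $(h|z_\sigma)_e\ge|h|-R-2\delta$. Equivalently, $(e|z_\sigma)_h\le R+2\delta$.

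Let $m\in[1,\sigma]$ be least with $(e|z_m)_h\le R+2\delta$. For $1\le n<m$ we have $(e|z_n)_h>R+2\delta$, while $(e|\zeta)_h\le R$. So (1) forces $(z_n|\zeta)_h\le R+\delta$. This also holds for $n=0$. Lemma 1 now yields
$$e^{-\varepsilon(R+2\delta)}\le2\sum_{n<m}e^{-\varepsilon(z_n|z_{n+1})_h}\le2\sum_{n<\sigma}a_n(z_n^{-1}h).$$

Sum over $h$ and take expectations. Since $a_n$ is independent of $(z_n,\mathbf 1[n<\sigma])$,
$$\mathbb E\,N_R\big(\zeta,(z_\sigma|\zeta)_e\big)\le C\sum_g\mathbb E\,a_0(g)\sum_{n\geq0}P(n<\sigma,\ Hz_n=Hg^{-1}).$$
The inner sum is at most $B(\sigma)$. Conclude by (13). ∎

The next lemma is a standard effective-resistance estimate. We include the proof because $\theta$ need not be symmetric.

**Lemma 6.** Let $\sigma_k=\min\{n:d(z_n,H)\ge2k\}$ for integers $k\geq1$. Then $\sigma_k<\infty$ almost surely and $B(\sigma_k)\le Ck$. For deterministic $n\ge2$, $B(n)\le C\sqrt n$.

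*Proof.* The Schreier graph $Y=H\backslash G$ is infinite, connected and locally finite. Let $y_0=H$. For $f\in\ell^2(Y)$, put $Qf(y)=\sum_s\theta(s)f(ys^{-1})$ and
$$\mathcal E(f)=\langle f,f-Qf\rangle=\tfrac12\sum_s\theta(s)\|f-f(\cdot\,s)\|_2^2.$$
Each generator $s$ of the Cayley graph is a word in $(\operatorname{supp}\theta)^{\pm1}$, so $\|f-f(\cdot\,s)\|_2^2\le C\mathcal E(f)$. Cauchy–Schwarz along a shortest path gives
$$|f(y)-f(y')|^2\le C\,d_Y(y,y')\,\mathcal E(f).\tag{14}$$

The time $\sigma_k$ is the exit time from the finite ball $D=\{y:d_Y(y_0,y)<2k\}$. The walk can leave $D$ from every state, since a finite set closed under $\operatorname{supp}\theta$ would be $G$-invariant. Hence $\mathbb E\sigma_k<\infty$.

Let $f(y)$ be the expected number of visits to $y$ before $\sigma_k$, and put $b=\max f$. Then $f=\mathbf 1_{y_0}+Qf$ on $D$, and $f=0$ outside $D$. Thus $\mathcal E(f)=f(y_0)\le b$. Every point of $D$ is within $4k$ of its complement, so (14) gives $b^2\le Ckb$. This proves the first bound.

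For the second, put $\lambda=1-1/n$ and $f(y)=\sum_{i\ge0}\lambda^iP(Hz_i=y)$, and again let $b=\max f$. Then $\sum f=n$ and $B(n)\le3b$. From $f=\mathbf 1_{y_0}+\lambda Qf$ we get $\lambda\mathcal E(f)\le f(y_0)$, so $\mathcal E(f)\le2b$.

At most $2n/b$ vertices have $f\ge b/2$. So a maximum point is within $2n/b$ of a vertex with $f<b/2$. Now (14) gives $b^2/4\le C(2n/b)(2b)$, that is, $b=O(\sqrt n)$. ∎

Fix $R,\kappa$ from Lemma 2(b) for the $\mu$-walk. In each case we find Borel functions $V_k\geq0$ on $\partial G$ such that, along a sequence $k\to\infty$,
$$V_k\to\infty\text{ in }\nu_\mu\text{-probability},\qquad \limsup_k\nu_\theta(V_k>A)\le C/A\quad\text{for all }A>0.\tag{15}$$
This gives sets with $\nu_\mu$-measure arbitrarily close to 1 and $\nu_\theta$-measure arbitrarily close to 0. Hence it proves singularity.

**Case (R).** Put $V_k=N_R(\cdot,k)/\sqrt k$.

Integrating the tail bound gives $\mathbb E\min(|g_1|,k)=o(\sqrt k)$. For fixed $A$ and $n=\lceil A\sqrt k\rceil$,
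$$P\Big(\sum_{i\le n}|g_i|>k\Big)\le\frac nk\,\mathbb E\min(|g_1|,k)\longrightarrow0.$$
By Lemma 2(b), $V_k(\xi)\ge\kappa A$ with probability tending to 1. As $A$ is arbitrary, this proves the first half of (15).

For the $\theta$-walk, positive speed, (2) and Lemma 2(a) give an integer $a$ with $P((z_{ak}|\zeta)_e\ge k)\to1$. Lemmas 5 and 6 with $\sigma=ak$, followed by Markov's inequality, give the second half.

**Case (L).** Put
$$T_k(\xi)=\inf\{i:d(r_\xi(i),H)\ge k\}\in\mathbb N\cup\{\infty\},\qquad V_k(\xi)=N_R(\xi,T_k(\xi))/k.$$
By (3) and (4), there is $a>0$ such that for all large $k$,
$$h\in H\cap U_R(\xi),\quad |h|_H\le e^{2ak}\quad\Longrightarrow\quad |h|<T_k(\xi).\tag{16}$$

By (L), there is a sequence of integers $k\to\infty$ along which $k\,\mu\{|h|_H>e^{ak}\}\to0$. Fix $A$ and put $n=\lceil Ak\rceil$. With probability tending to 1 along this sequence, the first $n$ increments all have $H$-length at most $e^{ak}$. In that event $|w_i|_H\le ne^{ak}\le e^{2ak}$ for all $i\le n$, once $k$ is large. By (16) and Lemma 2(b), $V_k(\xi)\ge\kappa A$ with probability tending to 1. This proves the first half of (15).

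For the $\theta$-walk, let $\sigma=\sigma_k$ and $T=(z_\sigma|\zeta)_e$. By Lemma 2(a), $(e|\zeta)_{z_\sigma}\le k/4$ with probability tending to 1. In that event (2) and (3) give, for large $k$,
$$d\big(z_\sigma,r_\zeta(\lfloor T\rfloor)\big)\le\tfrac34k+3\delta+1\le k.$$
Since $d(z_\sigma,H)\ge2k$, it follows that $T_k(\zeta)\le T$. Lemmas 5 and 6 give $\mathbb E\,N_R(\zeta,T)\le Ck$. Markov's inequality gives the second half of (15). ∎

## 5. Proof of Theorem C

We use Furstenberg's first-return construction; compare [KZ, Proposition 6.1]. The point here is to estimate its tails.

The process $X_n=\chi(z_n)$ is a non-degenerate symmetric walk on $\mathbb Z$ with finite variance. Let $\tau=\min\{n\ge1:X_n=0\}$. Decomposing at the last zero up to time $n$ and using the local limit theorem gives
$$1\ge P(\tau>n)\sum_{i\le n}P(X_i=0)\ge c\sqrt n\,P(\tau>n).$$
Hence $P(\tau>n)=O(n^{-1/2})$ and $\mathbb E(\tau\wedge n)=O(\sqrt n)$.

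Let $\mu$ be the law of $z_\tau$. It is symmetric by path reversal. Its support generates $H$, because a $\theta$-path from $e$ to $h\in H$ splits at its visits to $H$. It is non-elementary, because $H\supset[G,G]$ contains a non-abelian free group. The successive visits of $z_n$ to $H$ form a $\mu$-walk with the same limit, so $\nu_\mu=\nu_\theta$.

Join $z_0,\dots,z_\tau$ by geodesics. The resulting path has length $\ell=\sum_{i\le\tau}|s_i|$. By Wald's identity,
$$P(\ell>n)\le P(\tau>n)+\frac{\mathbb E(\tau\wedge n)\,\mathbb E|s_1|}{n}=O(n^{-1/2}).$$
Since $|z_\tau|\le\ell$, this proves the tail bound for $|\cdot|$.

Along the path, $|\chi|$ is at most $M=\max_{1\le i\le\tau}(|X_i|+L|s_i|)$. Apply Doob's inequality to $X_{i\wedge\tau}$, and Wald's identity to $\sum_{i\le\tau\wedge k^2}|s_i|^2$. This gives
$$P(M>2k)\le P(\tau>k^2)+\frac{2L^2\,\mathbb E|s_1|^2\;\mathbb E(\tau\wedge k^2)}{k^2}=O(1/k).$$

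Let $x_0,\dots,x_\ell$ be the vertices of the path, and put $y_i=x_it^{-\chi(x_i)}\in H$. Then $y_0=e$ and $y_\ell=z_\tau$. With $s=x_{i-1}^{-1}x_i$ and $q=\chi(x_{i-1})$,
$$y_{i-1}^{-1}y_i=t^q\big(st^{-\chi(s)}\big)t^{-q}.$$
The middle factor ranges over a finite subset of $H$, and conjugation by $t^{\pm1}$ is Lipschitz on $H$. Hence $|z_\tau|_H\le\ell\,C^{M+1}$ for a constant $C>1$. Consequently
$$\mu\{|h|_H>e^r\}\le P(\ell>e^{r/2})+P(C^{M+1}>e^{r/2})=O(1/r).\qquad∎$$
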